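\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem*{AdjProb}{Adjunction Problem}
\newtheorem*{PosProb}{Effective Positivity Problem}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{On adjunction for nef divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in the first step of adjunction theory the dimension of the variety may be replaced by the numerical dimension of a nef divisor. This gives the optimal lower bound for the positivity of the relative canonical divisor of a family of non-uniruled varieties over a projective space.
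\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we solve two related problems on adjoint divisors, in all dimensions and with optimal constants.

\medskip

Let $X$ be a complex projective manifold of dimension $N$, and let $L$ be a nef and big Cartier divisor on $X$. Then $K_X+NL$ is pseudoeffective, unless $(X,L)$ is birationally equivalent to $(\PS^N,\OO(1))$. For ample $L$ this goes back to Fujita and Ionescu \cite{Fuj87,Ion86}. The general case was derived from the Minimal Model Program (MMP) in \cite{Fuj89,Hor10,And13}. If $L$ is only nef, one has to exclude that $X$ is covered by $L$-trivial rational curves, because then no divisor $K_X+tL$ is pseudoeffective.

\begin{AdjProb}
Let $L$ be a nef Cartier divisor of numerical dimension $\nu$ on a projective manifold $X$ which is not covered by $L$-trivial rational curves. For which $t$ is $K_X+tL$ pseudoeffective? Is there a bound depending only on $\nu$?
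\end{AdjProb}

Estimates for the lengths of extremal rays give a bound which grows with $\dim X$, see \cite{BH14,BZ16,LP20}. The set of thresholds in a fixed dimension is studied in \cite{HL20}.

\medskip

The second problem concerns a fibration $f\colon X\to Y$ whose general fibre is not uniruled. It follows from the weak positivity of direct images \cite{Vie83,Nak04}, together with \cite{BDPP}, that $K_{X/Y}$ is pseudoeffective. This statement does not quantify the positivity in the direction of the base.

\begin{PosProb}
Let $f\colon X\to\PS^n$ be a fibration which is not birationally a product and whose general fibre is not uniruled, and let $H$ be a hyperplane. For which $s>0$ must $K_{X/\PS^n}-sf^*H$ be pseudoeffective?
\end{PosProb}

The surface case is well understood. A nontrivial relatively minimal fibration of genus $g\geq2$ over $\PS^1$ satisfies $K_{X/\PS^1}^2\geq4(g-1)$ by a theorem of Tan, Tu and Zamora \cite{TTZ05}; for Lefschetz fibrations this inequality is due to Stipsicz \cite{Sti99}. The formulations above are ours, and we do not know of an earlier answer to either problem in higher dimensions.

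\medskip

\noindent{\sc The content of the paper.}
A \emph{flat scroll} is a pair $(\PS(\mathcal E),\OO(1))$, where $\mathcal E$ is a nef vector bundle with numerically trivial determinant on a normal projective variety. Our main results are the following two theorems.

\begin{thmA}\label{thm:A}
Let $X$ be a projective manifold, and let $L$ be a nef Cartier divisor on $X$ of numerical dimension $\nu\geq1$. Assume that $X$ is not covered by $L$-trivial rational curves. Then one of the following holds.
\begin{enumerate}
\item[(i)] The divisor $K_X+\nu L$ is pseudoeffective.
\item[(ii)] A sequence of $L$-trivial steps of a $K_X$-MMP takes $(X,L)$ to a flat scroll with fibre $\PS^\nu$ over a non-uniruled variety. In this case $K_X+tL$ is pseudoeffective if and only if $t\geq\nu+1$.
\end{enumerate}
\end{thmA}

\begin{thmA}\label{thm:B}
Let $f\colon X\to\PS^n$ be a fibration from a projective manifold whose general fibre is not uniruled, and let $H$ be a hyperplane. Then either $K_{X/\PS^n}-f^*H$ is pseudoeffective, or $X$ is birational over $\PS^n$ to a product $Z\times\PS^n$.
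\end{thmA}

For fibres of general type we obtain the inequality of Tan, Tu and Zamora in every dimension, together with its equality case.

\begin{corA}\label{cor:C}
Let $f\colon X\to\PS^n$ be a fibration from a projective manifold of dimension $N$ whose general fibre $F$ is of general type. If $X$ is not birational over $\PS^n$ to a product, then
$$\vol(K_{X/\PS^n})\geq\binom{N}{n}\vol(K_F).$$
Equality holds if and only if the relative canonical model of $f$ is a double cover of a normal variety $V\times\PS^n$ whose branch divisor has degree $2$ on a general $\{v\}\times\PS^n$.
\end{corA}

For Calabi-Yau fibres we obtain the optimal lower bound for the degree of the sum of the discriminant and the moduli part in the canonical bundle formula.

\begin{corA}\label{cor:D}
Let $X$ be a projective variety with canonical singularities, and let $f\colon X\to\PS^n$ be a fibration such that $K_X\sim_\Q f^*(K_{\PS^n}+D)$ for a $\Q$-divisor $D$. Then either $\deg D\geq1$, or $X\simeq Z\times\PS^n$ over $\PS^n$.
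\end{corA}

Let $f\colon X\to Y$ be a fibration from a projective manifold, and let $H$ be an ample and basepoint free divisor on $Y$. Popa and Schnell \cite{PS14} proved that $f_*\omega_X^{\otimes m}\otimes\OO_Y(kH)$ is globally generated for $k\geq m(\dim Y+1)$. The next result determines the optimal bound once products are excluded.

\begin{thmA}\label{thm:E}
In this situation set $n=\dim Y$, and assume that a general fibre of $f$ has a good minimal model. Exclude the case in which $(Y,H)\simeq(\PS^n,\OO(1))$ and $X$ is birational over $Y$ to a product. Then for every $m\geq1$:
\begin{enumerate}
\item[(i)] $H^i\big(Y,f_*\omega_X^{\otimes m}\otimes\OO_Y(kH)\big)=0$ for $i>0$ and $k\geq(m-1)n+1$;
\item[(ii)] $f_*\omega_X^{\otimes m}\otimes\OO_Y(kH)$ is globally generated for $k\geq mn+1$.
\end{enumerate}
\end{thmA}

The hypothesis on the fibre holds for varieties of general type \cite{BCHM}. Its validity for all non-uniruled varieties has been announced in \cite{HJL26}, see also \cite{OAI26}; we do not use these preprints.

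\medskip

The divisor $L$ in Theorem \ref{thm:A} need not be semiample, or even effective. Thus the theorem also bounds how far a nef divisor can be from being abundant. We denote by $n(X,L)$ the nef dimension of $L$.

\begin{corA}\label{cor:F}
Let $\pi\colon X\to\PS^N$ be a birational morphism from a projective manifold. Let $L$ be a nef Cartier divisor on $X$ of numerical dimension $\nu$, and set $e=\deg\pi_*L$. Then
$$n(X,L)\leq\max\{\nu,\,e\nu-1\}.$$
\end{corA}

\medskip

\noindent{\sc Comments on the proof.}
We use an idea from \cite[Section 3]{BH14}, \cite[Section 4]{BZ16} and \cite[Section 4]{LP20}: for $t>2\dim X$ the steps of a $(K_X+tL)$-MMP are $L$-trivial, so that $L$ stays nef and Cartier. We prove that on varieties with canonical singularities the birational steps are $L$-trivial already for $t=\nu$.

If an extremal contraction is not $L$-trivial, then $L$ is ample on its fibres, and so they have dimension at most $\nu$. We therefore need to know that the nontrivial fibres of a birational contraction supported by $K_X+rL$ have dimension at least $r$. For smooth $X$ this follows from the Ionescu-Wi\'sniewski inequality \cite{Ion86,Wis91}. For klt varieties Andreatta \cite{And95} obtained the bound $\lfloor r\rfloor$, but for our purpose the rounding has to be removed. We do this in Theorem \ref{thm:fibre}, assuming that $X$ is canonical. Slicing as in \cite{AW93} reduces the problem to fibres of dimension one. We then pass to the relative canonical model, where $|L|$ acquires a base locus of codimension two, and compute a discrepancy along that locus.

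\medskip

\noindent{\sc Final remarks.}
Section \ref{sec:examples} contains examples in which the bounds are attained. It also shows that there is no further gap below $\nu$ in Theorem \ref{thm:A}, that Theorem \ref{thm:fibre} fails for klt varieties, and that Theorem \ref{thm:B} has no analogue over an elliptic curve.

\section{Preliminaries}

We work over $\C$. By a \emph{fibration} we mean a projective morphism $f\colon X\to Y$ of normal varieties with $f_*\OO_X=\OO_Y$; it may be birational. In the results of the introduction the base has positive dimension. A point is not uniruled. We follow \cite{KM98} for singularities of pairs and for the MMP, and $a(E,X,\Delta)$ denotes the discrepancy. A projective variety with canonical singularities is non-uniruled if and only if its canonical divisor is pseudoeffective \cite{BDPP}.

\subsection{Numerical dimension and nef dimension}

The \emph{numerical dimension} $\nu(X,L)$ of a nef divisor $L$ on a projective variety $X$ is the largest $k$ such that $L^k\cdot V>0$ for some $k$-dimensional subvariety $V\subseteq X$. It does not change under birational pullback and does not increase under restriction. In particular:
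\begin{equation}\label{eq:nu}
\text{if } L|_V \text{ is ample, then }\dim V\leq\nu(X,L).
\end{equation}

By \cite{BCE+} there is an almost holomorphic map $\zeta\colon X\dashrightarrow T$, the \emph{nef reduction} of $L$, with the following properties. The divisor $L$ is numerically trivial on a general fibre of $\zeta$, and $L\cdot C>0$ for each curve $C$ through a very general point of $X$ which is not contracted by $\zeta$. The \emph{nef dimension} is $n(X,L):=\dim T$.

\subsection{Relative freeness and slicing}

We need the following theorem of Andreatta and Wi\'sniewski \cite{AW93}; see \cite{Fuj22} for a more general statement.

\begin{thm}\label{thm:AW}
Let $\varphi\colon X\to Z$ be a fibration from a klt variety, and let $L$ be a $\varphi$-ample Cartier divisor such that $K_X+rL\equiv_\varphi0$ for a positive rational number $r$. If $F$ is a fibre of $\varphi$ with $\dim F<r+1$, then the map $\varphi^*\varphi_*\OO_X(L)\to\OO_X(L)$ is surjective at every point of $F$.
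\end{thm}

The next statement is contained in \cite[Lemma 5.17]{KM98}.

\begin{lem}\label{lem:bertini}
Let $X$ be a variety with canonical singularities, and let $S$ be a general member of a basepoint free linear system on $X$. Then $S$ is a disjoint union of normal varieties with canonical singularities. Moreover, $a(E,X,S)\geq0$ for each prime divisor $E$ over $X$ which is not a component of $S$.
\end{lem}

\subsection{Flat scrolls}

\begin{dfn}
Let $L$ be a Cartier divisor on a projective variety $X$. The pair $(X,L)$ is a \emph{flat scroll with fibre $\PS^k$} over a normal variety $Z$ if
$$(X,\OO_X(L))\simeq(\PS(\mathcal E),\OO(1))$$
for a nef vector bundle $\mathcal E$ of rank $k+1$ on $Z$ with $\det\mathcal E\equiv0$.
\end{dfn}

\begin{lem}\label{lem:product}
Let $f\colon X\to Y$ be a fibration of projective varieties, let $H$ be an ample Cartier divisor on $Y$, and set $n=\dim Y$. If $(X,f^*H)$ is a flat scroll with fibre $\PS^n$ over $Z$, then $(Y,H)\simeq(\PS^n,\OO(1))$ and $X\simeq Z\times Y$ over $Y$.
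\end{lem}

\begin{proof}
The restriction of $f$ to a fibre of $X\to Z$ is a finite surjective morphism $h\colon\PS^n\to Y$ with $h^*\OO_Y(H)\simeq\OO(1)$. Thus $(\deg h)H^n=1$, and $h$ is an isomorphism because $Y$ is normal. The induced morphism $X\to Z\times Y$ is therefore bijective. Its target is normal, so it is an isomorphism.
\end{proof}

\section{Fibres of birational contractions}

All our results rest on the following inequality.

\begin{thm}\label{thm:fibre}
Let $\varphi\colon X\to Z$ be a birational fibration, where $X$ has canonical singularities. Let $L$ be a $\varphi$-ample Cartier divisor such that $K_X+rL\equiv_\varphi0$ for a positive rational number $r$. Then every positive-dimensional fibre $F$ of $\varphi$ satisfies $\dim F\geq r$.
\end{thm}

\begin{proof}
Set $d=\dim F\geq1$, and assume for contradiction that $r>d$. The statement is local on $Z$. By Theorem \ref{thm:AW} we may assume that $Z$ is affine and that $\OO_X(L)$ is generated by finitely many global sections. We write $|L|$ for the linear system which they span. No component of a general member of $|L|$ lies in the exceptional locus of $\varphi$.

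\medskip

\emph{Step 1.} We first reduce to the case $d=1$.

Suppose that $d\geq2$, and let $S\in|L|$ be general. Since $L|_F$ is ample, we have $\dim(S\cap F)=d-1$. Choose a component $S_0$ of $S$ with $\dim(S_0\cap F)=d-1$. By Lemma \ref{lem:bertini} the variety $S_0$ has canonical singularities. The Stein factorisation of $\varphi|_{S_0}$ gives a birational fibration $\varphi_0\colon S_0\to Z_0$ with a fibre of dimension $d-1$, and adjunction gives
$$K_{S_0}+(r-1)L|_{S_0}\equiv_{\varphi_0}0.$$
As $r-1>d-1\geq1$, we may replace $\varphi$ by $\varphi_0$. After repeating this we have $d=1$ and $r>1$.

\medskip

\emph{Step 2.} We pass to the relative canonical model.

Let $S_1,S_2\in|L|$ be general. Since $\dim F=1$, we have $S_1\cap S_2\cap F=\emptyset$. After shrinking $Z$ around $\varphi(F)$ we may assume that
\begin{equation}\label{eq:disjoint}
S_1\cap S_2=\emptyset.
\end{equation}
The divisor $-K_X$ is $\varphi$-ample. Hence, by the relative Basepoint free theorem \cite[Theorem 3.24]{KM98} and a further shrinking, we may also assume that $K_X+rS_i\sim_\Q0$ for $i=1,2$.

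By \cite[Theorem 1.2]{BCHM} the canonical model $X^+$ of $X$ over $Z$ exists. Let $p\colon W\to X$ and $q\colon W\to X^+$ be a common resolution. Then $K_{X^+}$ is ample over $Z$, and
$$p^*K_X=q^*K_{X^+}+G,\qquad G\geq0.$$
We have $G\neq0$, since $K_X$ is negative on the curves in $F$.

Let $S_i^+$ be the strict transform of $S_i$ on $X^+$. Write $K_X+rS_i$ as a rational multiple of the divisor of a rational function. As $X\dashrightarrow X^+$ is a birational contraction, $K_{X^+}+rS_i^+$ is the same multiple of the divisor of that function on $X^+$. Therefore $S_i^+$ is $\Q$-Cartier, and
$$p^*(K_X+rS_i)=q^*(K_{X^+}+rS_i^+).$$
This gives
\begin{equation}\label{eq:S}
\textstyle q^*S_i^+=p^*S_i+\frac1rG\qquad\text{for }i=1,2,
\end{equation}
and consequently
\begin{equation}\label{eq:KS}
\textstyle p^*(K_X+S_1)=q^*(K_{X^+}+S_1^+)+\big(1-\frac1r\big)G.
\end{equation}

\medskip

\emph{Step 3.} We find a prime divisor $E$, exceptional over $X^+$, whose centre lies in $S_1^+\cap S_2^+$ and which satisfies
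\begin{equation}\label{eq:nonpositive}
a(E,X^+,S_1^+)\leq0.
\end{equation}

By \eqref{eq:S} both $S_1^+$ and $S_2^+$ contain the nonempty set $q(\Supp G)$. They are $\Q$-Cartier and have no common component. By Krull's theorem, an irreducible component $T$ of $S_1^+\cap S_2^+$ has codimension exactly $2$ in $X^+$.

If $X^+$ is smooth at the generic point of $T$, let $E$ be the divisor obtained by blowing up this point. Then
$$a(E,X^+,S_1^+)=1-\mult_TS_1^+\leq0.$$
Otherwise $X^+$ is not terminal at the generic point of $T$, since terminal varieties are smooth in codimension $2$ \cite[Corollary 5.18]{KM98}. In this case there is a divisor $E$ with centre $T$ and $a(E,X^+,0)\leq0$, and \eqref{eq:nonpositive} follows.

\medskip

\emph{Step 4.} We may assume that $E$ is a divisor on $W$. Both $q^*S_1^+$ and $q^*S_2^+$ contain $E$. By \eqref{eq:disjoint}, at least one of $p^*S_1$ and $p^*S_2$ does not. Hence \eqref{eq:S} shows that $\mult_EG>0$.

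The components of $S_1$ are not contracted by $\varphi$, so they are not exceptional over $X^+$. Thus $E$ is not one of them, and $a(E,X,S_1)\geq0$ by Lemma \ref{lem:bertini}. Since $r>1$, equation \eqref{eq:KS} yields
$$\textstyle a(E,X^+,S_1^+)=a(E,X,S_1)+\big(1-\frac1r\big)\mult_EG>0.$$
This contradicts \eqref{eq:nonpositive}.
\end{proof}

\section{Preserving nefness}

We now describe the extremal rays on which $K_X+\nu L$ is negative, and then run the MMP.

\begin{pro}\label{pro:ray}
Let $X$ be a projective variety with canonical singularities, and let $L$ be a nef Cartier divisor on $X$ of numerical dimension $\nu\geq1$. Let $R$ be an extremal ray with $(K_X+\nu L)\cdot R<0$ and $L\cdot R>0$, and let $g\colon X\to Z$ be its contraction. Then $(X,L)$ is a flat scroll with fibre $\PS^\nu$ over $Z$.
\end{pro}

\begin{proof}
The ray $R$ is $K_X$-negative, so $g$ exists. The divisor $L$ is $g$-ample, and $K_X+rL\equiv_g0$ for a rational number $r>\nu$. By \eqref{eq:nu} all fibres of $g$ have dimension at most $\nu$. Theorem \ref{thm:fibre} shows that $g$ is not birational, and Theorem \ref{thm:AW} shows that $\OO_X(L)$ is generated over $Z$.

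Let $F$ be a general fibre of $g$, and set $k=\dim F$, so that $1\leq k\leq\nu$. The intersection of $k-1$ general members of the ample and free linear system $\big|L|_F\big|$ is a smooth connected curve $\Gamma$. By adjunction,
$$2-2g(\Gamma)=(r-k+1)\,(L^k\cdot F).$$
Since $r-k+1>1$, this forces $L^k\cdot F=1$ and $r=k+1$. As $r>\nu\geq k$, we obtain $k=\nu$.

Fix a point $z\in Z$. As $\dim g^{-1}(z)\leq\nu$, there are an affine neighbourhood $U$ of $z$ and $\nu+1$ sections of $\OO_X(L)$ which generate it on $g^{-1}(U)$. They define a morphism $g^{-1}(U)\to U\times\PS^\nu$. It is finite because $L$ is $g$-ample, and it has degree $L^\nu\cdot F=1$. Since $U$ is normal, it is an isomorphism.

Hence $\mathcal E:=g_*\OO_X(L)$ is locally free of rank $\nu+1$, and $(X,\OO_X(L))\simeq(\PS(\mathcal E),\OO(1))$. The bundle $\mathcal E$ is nef because $L$ is. For each curve $C\subseteq Z$ we have
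$$\det\mathcal E\cdot C=L^{\nu+1}\cdot g^{-1}(C)=0,$$
which completes the proof.
\end{proof}

\begin{pro}\label{pro:mmp}
Let $X$ be a projective manifold, let $L$ be a nef Cartier divisor on $X$ of numerical dimension $\nu\geq1$, and let $A$ be an ample $\Q$-divisor. Then there is a finite sequence $\varphi\colon X\dashrightarrow X'$ of divisorial contractions and flips, each of which is $L$-trivial, $K_X$-negative and $(K_X+\nu L+A)$-negative, such that one of the following holds for $L'=\varphi_*L$ and $A'=\varphi_*A$:
\begin{enumerate}
\item[(a)] $K_{X'}+\nu L'+A'$ is nef;
\item[(b)] there is an $L'$-trivial Mori fibre space $X'\to Z$;
\item[(c)] $(X',L')$ is a flat scroll with fibre $\PS^\nu$.
\end{enumerate}
If $K_X+\nu L+A$ is pseudoeffective, then we may assume that (a) holds. Otherwise (a) does not hold.
\end{pro}

\begin{proof}
Choose an integer $c>0$ such that $K_X+cA$ is ample. Pick effective $\Q$-divisors $\Delta\sim_\Q\nu L+A$ and $C\sim_\Q cA$ such that $(X,\Delta+C)$ is klt. By \cite[Corollary 1.4.2]{BCHM}, the $(K_X+\Delta)$-MMP with scaling of $C$ terminates. It ends with a minimal model if $K_X+\Delta$ is pseudoeffective, and with a Mori fibre space otherwise.

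Let $X_i$ be the varieties in this MMP, and denote the transforms of divisors on $X_i$ by the subscript $i$. Assume inductively that $X_i$ is terminal and that $L_i$ is nef and Cartier of numerical dimension $\nu$. The ray $R_i$ chosen on $X_i$ satisfies
$$(K_{X_i}+\Delta_i)\cdot R_i<0\quad\text{and}\quad(K_{X_i}+\Delta_i+\lambda_iC_i)\cdot R_i=0$$
for some $\lambda_i>0$. Hence $A_i\cdot R_i>0$. It follows that $(K_{X_i}+\nu L_i)\cdot R_i<0$, and then $K_{X_i}\cdot R_i<0$.

If $L_i\cdot R_i>0$, then Proposition \ref{pro:ray} shows that the MMP ends at $X_i$ and that (c) holds. If $L_i\cdot R_i=0$ and the contraction of $R_i$ is of fibre type, then (b) holds. In the remaining case the step is birational and $K_{X_i}$-negative, so $X_{i+1}$ is terminal. Moreover, by \cite[Theorem 3.7]{KM98} the divisor $L_i$ is the pullback of a Cartier divisor on the target of the contraction, and $L_{i+1}$ is the pullback of the same divisor. Thus $L_{i+1}$ is nef and Cartier of numerical dimension $\nu$, and the induction continues.
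\end{proof}

For divisors which come from the base of a fibration we have a biregular statement.

\begin{cor}\label{cor:nef}
Let $f\colon X\to Y$ be a fibration of projective varieties with $\dim Y=n\geq1$, and let $H$ be an ample Cartier divisor on $Y$. Assume that $X$ has canonical singularities and that $K_X$ is $f$-nef. Then either $K_X+nf^*H$ is nef, or $(Y,H)\simeq(\PS^n,\OO(1))$ and $X\simeq Z\times Y$ over $Y$.
\end{cor}

\begin{proof}
The divisor $L=f^*H$ is nef of numerical dimension $n$. If $K_X+nL$ is not nef, then by the Cone theorem it is negative on a $K_X$-negative extremal ray $R$. As $K_X$ is $f$-nef, the curves in $R$ are not contracted by $f$, and so $L\cdot R>0$. Now apply Proposition \ref{pro:ray} and Lemma \ref{lem:product}.
\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Assume that $K_X+\nu L$ is not pseudoeffective. Choose an ample $\Q$-divisor $A$ so small that $K_X+\nu L+A$ is not pseudoeffective, and let $\varphi\colon X\dashrightarrow X'$ be as in Proposition \ref{pro:mmp}. On a common resolution $(p,q)\colon W\to X\times X'$ we have
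\begin{equation}\label{eq:compare}
p^*L=q^*L'\quad\text{and}\quad p^*K_X\geq q^*K_{X'}.
\end{equation}
By the first relation, $X'$ is not covered by $L'$-trivial rational curves. Since the general fibre of a Mori fibre space is uniruled, case (b) of Proposition \ref{pro:mmp} cannot occur. Hence $(X',L')$ is a flat scroll $g\colon\PS(\mathcal E)\to Z$ with fibre $\PS^\nu$. The variety $Z$ is terminal because $X'$ is.

For any morphism $\PS^1\to Z$, the pullback of $\mathcal E$ is nef of degree zero, and thus trivial. If $Z$ were uniruled, the constant sections of the corresponding trivial projective bundles would cover $X'$ by $L'$-trivial rational curves. So $Z$ is not uniruled, and $K_Z$ is pseudoeffective. Since
$$K_{X'}+(\nu+1)L'\equiv g^*K_Z,$$
it follows from \eqref{eq:compare} that $K_X+tL$ is pseudoeffective for $t\geq\nu+1$. For $t<\nu+1$ its pushforward to $X'$ is negative on the fibres of $g$, so it is not pseudoeffective.
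\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Set $L=f^*H$. Then $\nu(X,L)=n$ and
$$K_{X/\PS^n}-f^*H\sim K_X+nL.$$
The $L$-trivial curves are those contracted by $f$, so $X$ is not covered by $L$-trivial rational curves. If $K_X+nL$ is not pseudoeffective, then Theorem \ref{thm:A} gives a sequence of $L$-trivial steps $X\dashrightarrow X'$ which ends with a flat scroll with fibre $\PS^n$. These steps are defined over $\PS^n$. Therefore $X'\simeq Z\times\PS^n$ over $\PS^n$ by Lemma \ref{lem:product}.
\end{proof}

The same MMP also controls the volume function beyond the threshold.

\begin{cor}
In case (i) of Theorem \ref{thm:A}, the function $s\mapsto\vol(K_X+(\nu+s)L)$ on $[0,\infty)$ is a polynomial of degree at most $\nu$ with nonnegative coefficients.
\end{cor}

\begin{proof}
Apply Proposition \ref{pro:mmp} with an ample $\Q$-divisor $A$; case (a) holds. As $\varphi$ is $L$-trivial, it is $(K_X+(\nu+s)L+A)$-negative for all $s\geq0$. Hence
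$$\vol\big(K_X+(\nu+s)L+A\big)=\big((K_{X'}+\nu L'+A')+sL'\big)^{\dim X}.$$
The right hand side is a polynomial of the required form. Now let $A$ tend to zero and use the continuity of the volume.
\end{proof}

\section{Applications}

\subsection{Families over a projective space}

\begin{proof}[Proof of Corollary \ref{cor:C}]
\emph{Step 1.} Let $f_c\colon X_c\to\PS^n$ be the relative canonical model, which exists by \cite[Theorem 1.2]{BCHM} and has canonical singularities. Set
$$L=f_c^*H,\qquad P=K_{X_c}+nL,\qquad d=N-n,$$
where $H$ is a hyperplane. By Corollary \ref{cor:nef} the divisor $P$ is nef. It is also $f_c$-ample, so $P+sL$ is ample for $s\gg0$, and hence for all $s>0$. Therefore
\begin{equation}\label{eq:volume}
\vol(K_{X/\PS^n})=(P+L)^N=\sum_{k=d}^N\binom Nk P^k\cdot L^{N-k}.
\end{equation}
All terms are nonnegative, and $P^d\cdot L^n=\vol(K_F)$. This proves the inequality.

\medskip

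\emph{Step 2.} The divisor $2P-K_{X_c}=P+nL$ is ample, so $P$ is semiample by the Basepoint free theorem. Let $g\colon X_c\to V$ be the associated fibration. Since $P+L$ is ample, the morphism $(g,f_c)\colon X_c\to V\times\PS^n$ is finite, and $L$ is ample on the fibres of $g$. In particular $\dim V\geq d$. The term of \eqref{eq:volume} with $k=\dim V$ is positive, and the terms with larger $k$ vanish. Thus equality holds if and only if $\dim V=d$.

Assume that $\dim V=d$. Then $(g,f_c)$ is surjective, of some degree $e$. Let $\Gamma$ be the preimage of $\{v\}\times\ell$ for a general point $v\in V$ and a general line $\ell$. This is a smooth connected curve with $L\cdot\Gamma=e$, and adjunction gives
\begin{equation}\label{eq:genus}
2g(\Gamma)-2=\big(K_{X_c}+(n-1)L\big)\cdot\Gamma=P\cdot\Gamma-e.
\end{equation}
As $P\cdot\Gamma=0$, we obtain $e=2$ and $g(\Gamma)=0$. So $(g,f_c)$ is a double cover of the stated form.

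Conversely, assume that $X_c$ is such a double cover of some $V'\times\PS^n$. The corresponding curves $\Gamma$ are rational and $e=2$, so \eqref{eq:genus} gives $P\cdot\Gamma=0$. They are complete intersections of ample divisors on the general fibres of $X_c\to V'$. Hence $g$ contracts these $n$-dimensional fibres, and $\dim V=d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
The divisor $K_X$ is $f$-nef, and $K_X+nf^*H\sim_\Q(\deg D-1)f^*H$ for a hyperplane $H$. The claim follows from Corollary \ref{cor:nef}.
\end{proof}

\subsection{Direct images of pluricanonical bundles}

We use Koll\'ar's vanishing theorem in the form \cite[Theorem 10.19]{Kol95}. Let $f\colon X\to Y$ be a fibration of projective varieties, let $(X,\Delta)$ be klt, and let $D$ be a $\Q$-Cartier Weil divisor with $D\equiv K_X+\Delta+f^*M$ for an ample $\Q$-divisor $M$. Then $H^i(Y,f_*\OO_X(D))=0$ for $i>0$.

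\begin{proof}[Proof of Theorem \ref{thm:E}]
By \cite[Theorem 2.12]{HX13}, the manifold $X$ has a good minimal model $f'\colon X'\to Y$ over $Y$. The variety $X'$ is terminal, and
$$f_*\omega_X^{\otimes m}=f'_*\OO_{X'}(mK_{X'}).$$
Set $L=f'^*H$. By Corollary \ref{cor:nef} the divisor $K_{X'}+nL$ is nef.

Since $K_{X'}$ is $f'$-semiample, there are fibrations $h\colon X'\to T$ and $u\colon T\to Y$ with $f'=u\circ h$, and a $u$-ample $\Q$-divisor $B$ with $K_{X'}+nL\sim_\Q h^*B$. As $B$ is nef, $B+\varepsilon u^*H$ is ample for each $\varepsilon>0$. Fix a rational number $\varepsilon>0$ with $(m-1)\varepsilon<1$. Then $K_{X'}+(n+\varepsilon)L$ is semiample, so there is a klt pair $(X',\Delta)$ with
$$\Delta\sim_\Q(m-1)\big(K_{X'}+(n+\varepsilon)L\big).$$
We have
$$mK_{X'}+kL\sim_\Q K_{X'}+\Delta+\big(k-(m-1)(n+\varepsilon)\big)f'^*H,$$
and the last coefficient is positive for $k\geq(m-1)n+1$. Koll\'ar's vanishing theorem gives (i). Part (ii) follows from (i) by Castelnuovo-Mumford regularity with respect to $H$, as in \cite{PS14}.
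\end{proof}

\subsection{The nef dimension}

\begin{proof}[Proof of Corollary \ref{cor:F}]
Set $k=n(X,L)$. We may assume that $k\geq1$. Let $\zeta\colon X\dashrightarrow T$ be the nef reduction of $L$. Choose a very general pair consisting of a point $x\in X$ and a $k$-dimensional linear subspace of $\PS^N$ through $\pi(x)$, and let $\Lambda\subseteq X$ be the preimage of this subspace. Then $\Lambda$ is a smooth rational variety, and $\zeta|_\Lambda$ is \'etale at $x$.

Consequently $L\cdot C>0$ for every curve $C\subseteq\Lambda$ through $x$. Since $L$ is nef, every component of a limit of $L$-trivial curves is $L$-trivial. So $\Lambda$ is not covered by $L$-trivial curves, and $\nu':=\nu(\Lambda,L|_\Lambda)$ satisfies $1\leq\nu'\leq\nu$.

Apply Theorem \ref{thm:A} to $(\Lambda,L|_\Lambda)$. In case (i), intersecting $K_\Lambda+\nu'L|_\Lambda$ with the preimage of a general line gives $e\nu'\geq k+1$. In case (ii), the base of the scroll is unirational and not uniruled, so it is a point and $k=\nu'$.
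\end{proof}

\section{Examples}\label{sec:examples}

\begin{exa}
Every rational number in $(0,\nu]$ occurs as a threshold in Theorem \ref{thm:A}. Let $N>\nu$, and let $X$ be the blowup of $\PS^N$ along the intersection of $\nu+1$ general hypersurfaces of degree $e$. Denote by $H$ the pullback of a hyperplane and by $E$ the exceptional divisor. The divisor $L=eH-E$ is basepoint free of numerical dimension $\nu$, and
$$K_X+tL\sim(te-N-1)H+(\nu-t)E.$$
For $0\leq t\leq\nu$ this is pseudoeffective if and only if $t\geq(N+1)/e$.
\end{exa}

\begin{exa}
Theorems \ref{thm:B} and \ref{thm:E} and Corollaries \ref{cor:C} and \ref{cor:D} are sharp. Let $A$ be a very ample divisor on a projective manifold $V$ of positive dimension. Let $X\to V\times\PS^n$ be the double cover branched along a smooth member of $|2A+2H|$, where we suppress pullbacks. For the induced fibration $f\colon X\to\PS^n$ we have
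$$K_{X/\PS^n}\sim K_V+A+H.$$
Assume that $K_V+A$ is nef. Then $K_{X/\PS^n}-sH$ is pseudoeffective exactly for $s\leq1$; in particular, $X$ is not birational over $\PS^n$ to a product. If $K_V+A$ is ample, then equality holds in Corollary \ref{cor:C}. If $V$ is a projective space and $A=-K_V$, then $\deg D=1$ in Corollary \ref{cor:D}.

The anti-invariant part of $f_*\omega_X^{\otimes m}$ is
$$H^0\big(V,mK_V+(m-1)A\big)\otimes\OO_{\PS^n}(-mn-1).$$
If $K_V$ is very ample, this is nonzero for every $m\geq1$. So neither bound in Theorem \ref{thm:E} can be lowered.
\end{exa}

\begin{exa}
The bound in Corollary \ref{cor:F} is attained by divisors which are not abundant. If $X$ is the blowup of $\PS^2$ at nine very general points and $L=-K_X$, then $e=3$, $\nu=1$ and $n(X,L)=2$. If $X$ is the blowup of $\PS^3$ at eight very general points and $L=-\frac12K_X$, then $e=\nu=2$. In this case there are only countably many $L$-trivial curves by \cite{LO16}, so $n(X,L)=3$.
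\end{exa}

\begin{exa}
Theorem \ref{thm:fibre} fails for klt varieties. For an integer $a\geq2$, let $X$ be the quotient of $(\C^2\setminus\{0\})\times\C^2$ by the action of $\C^*$ with weights $(a,a,-1,-1)$. The first projection gives a locally trivial fibration $X\to\PS^1$ whose fibre is the quotient singularity $\frac1a(1,1)$. Let $L$ be the pullback of a point. The morphism from $X$ to the affine quotient is birational and contracts a single curve, and
$$\textstyle K_X+\big(2-\frac2a\big)L\sim_\Q0.$$
For $a=2$ the variety $X$ is canonical and $r=1$. For $a\geq3$ it is only klt, and $r=2-\frac2a>1$.
\end{exa}

\begin{exa}
Over an elliptic curve $E$ there is no uniform positive lower bound, even for surfaces. Let $\Theta=E\times\{0\}+\{0\}\times E$, and let $\rho\colon X\to E\times E$ be the double cover with $K_X\sim\rho^*\Theta$ branched along a smooth member of $|2\Theta|$. For $k\geq1$, a fibre $C_k$ of the map $(x,y)\mapsto x+ky$ satisfies $\Theta\cdot C_k=k^2+1$. Composing this map with $\rho$ gives a fibration $X\to E$ with fibre $F_k=\rho^*C_k$ of genus $k^2+2$. Since
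$$(\Theta-sC_k)^2=2-2s(k^2+1),$$
the divisor $K_{X/E}-sF_k$ is pseudoeffective if and only if $s\leq1/(k^2+1)$.
\end{exa}

\end{document}
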